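\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bs}{Bs}
\numberwithin{equation}{section}

\title{Quintic threefolds with ten triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an arbitrary quintic hypersurface in $\Ps^4$ has at most ten isolated singular points of multiplicity at least three.

We then show that, up to a change of coordinates, exactly one quintic threefold whose singular locus consists of ten ordinary triple points contains no plane. This quintic disproves a conjecture of Kloosterman and Rams.
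\end{abstract}

\maketitle

\section{Introduction}

This note concerns the number of triple points on a complex quintic hypersurface $X\subset\Ps^4$, and the quintics on which that number is largest. A triple point is \emph{ordinary} if its projectivized tangent cone is a smooth cubic surface. Such a point has a crepant resolution, so these quintics are a source of Calabi--Yau threefolds.

Kloosterman and Rams \cite[Theorem~1.1]{KR} proved that $X$ has at most ten singular points if they are all ordinary triple points and some hyperplane section of $X$ is reducible. We first remove these hypotheses.

\begin{theorem}\label{thmBound}
Let $X\subset\Ps^4$ be any quintic hypersurface. Then at most ten isolated singular points of $X$ have multiplicity $\geq 3$.
\end{theorem}

The tangent cones are arbitrary here, and $X$ may have further singularities of any dimension. Our second theorem determines when equality holds in the case left open in \cite{KR}. Put
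\[
X_0:\qquad F_0=\sum_{i\in\Z/5}x_i\,(x_{i+1}^2x_{i+4}^2-x_{i+2}^2x_{i+3}^2)=0 .
\]

\begin{theorem}\label{thmUnique}
Let $X$ be a quintic threefold whose singular locus consists of ten ordinary triple points. If $X$ contains no plane, then $X$ is projectively equivalent to $X_0$.

Conversely, $\sing(X_0)$ consists of ten ordinary triple points, $X_0$ contains no plane, and all hyperplane sections of $X_0$ are irreducible.
\end{theorem}

Thus Theorem~\ref{thmBound} is sharp. For quintics with only ordinary triple points and no reducible hyperplane section the bound drops to nine, with the single exception of $X_0$. We do not classify the quintics with ten triple points that contain a plane.

The quintic $X_0$ also settles two questions from \cite{KR}. Having ten triple points, it is not $\Q$-factorial \cite[Section~1 and Corollary~2.4]{KR}, and no such quintic without planes was known there. Moreover, it contains a complete intersection of two quadrics. It is therefore a counterexample to the conjecture \cite[Remark~6.2]{KR} that a complete intersection surface of bidegree $(a,b)$ with $a,b<5$ forces the presence of a plane.

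For Theorem~\ref{thmBound} we project from a plane spanned by triple points and count zeros of the discriminant of the resulting family of K3 surfaces. If the plane contains four triple points, this is the projection studied in \cite[Section~4]{KR} by means of Euler numbers. The new points are that the discriminant has a square factor, which improves the count by four, and that the count survives arbitrary degenerations. For Theorem~\ref{thmUnique} we project from one triple point. A parity argument on the branch surface produces two twisted cubics and a quartic del Pezzo surface, from which we recover the equation of $X$.

Varchenko's spectral bound \cite{Var} allows eleven ordinary triple points \cite[Lemma~2.6]{KR}, and Grzelakowski \cite{Grz} lists the choice between ten and eleven as open. Examples with ten, all containing planes, were given by van Straten \cite{vS} and in \cite[Section~7]{KR}. The form $F_0$ belongs to the space of Heisenberg-invariant quintics of Horrocks and Mumford \cite{HM}.

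The paper is arranged as follows. Section~\ref{secBas} restricts the position of the triple points, and Section~\ref{secDisc} introduces the discriminants. Sections~\ref{secPlane} and~\ref{secBound} prove Theorem~\ref{thmBound}. Sections~\ref{secRed} and~\ref{secUnique} prove uniqueness, and Section~\ref{secExa} studies $X_0$. The analysis of the special fibers needed in Section~\ref{secPlane} is postponed to Section~\ref{secFib}. No computer calculations are used.

\section{Basic properties}\label{secBas}

Let $X=\{F=0\}$ be a quintic hypersurface. The following assumption is in force throughout.

\begin{assumption}{\bf [A0]}
$\Sigma$ is a set of $t$ isolated singular points of $X$, each of multiplicity at least three.
\end{assumption}

Let $Y$ be the blow-up of $\Ps^4$ along $\Sigma$, with exceptional divisor $E$ and hyperplane class $H$. The form $F$ defines a divisor $\tilde X\in|5H-3E|$. Its partials define sections of $D:=4H-2E$, whose common zero locus we call $\Theta$. On a component of $E$ they restrict to the partials of the cubic term of $F$. Hence $\tilde X$ is smooth outside $\Theta$.

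We call a line through two points of $\Sigma$, or a plane through four, \emph{special}. The next proposition extends part of \cite[Proposition~3.1]{KR}, from which we borrow the use of a Cremona transformation.

\begin{proposition}\label{prpBasic}\
\begin{enumerate}
\item No three points of $\Sigma$ are collinear and no five are coplanar.
\item Special lines and planes lie on $X$, and their strict transforms do not meet $\Theta$.
\item A hyperplane that meets $\Sigma$ is not a component of $X$ and contains at most six points of $\Sigma$. If it contains six, then four of them are coplanar.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ be the strict transform of an irreducible curve that meets $\Sigma$. The points of $\Sigma$ are isolated singularities, so $C\not\subset\Theta$. Therefore $D\cdot C\geq0$, and $C\cap\Theta=\emptyset$ if $D\cdot C=0$. All other curves on $Y$ have positive degree, so $D$ is nef.

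Applied to lines and conics this gives (1). A special line, or an irreducible conic through four points of $\Sigma$, has $D\cdot C=0$ and $\tilde X\cdot C<0$. Such curves cover the strict transform of a special plane, which gives (2).

A linear component of $X$ through $P\in\Sigma$ would meet the residual quartic in a singular locus of dimension at least two through $P$. So a hyperplane with $k\geq1$ points of $\Sigma$ cuts $\tilde X$ in an effective cycle. Its intersection with $D^2$ is $4(20-3k)\geq0$, whence $k\leq6$.

Suppose that $k=6$ and that no four of the points are coplanar. Take $P_1,\dots,P_4$ as the coordinate points of the hyperplane. Then $(x_1x_2x_3x_4)^2F(1/x_1,\dots,1/x_4)$ is a nonzero cubic that vanishes at the coordinate points. It is triple at the images of $P_5$ and $P_6$, so it defines three planes through these images. One of the planes contains two coordinate points, say $P_1,P_2$. Then $x_3/x_4$ has the same value at $P_5$ and $P_6$, so $P_1,P_2,P_5,P_6$ are coplanar, a contradiction.
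\end{proof}

\section{Discriminants of families of K3 surfaces}\label{secDisc}

Let $N$ be one of the following threefolds and put $V=H^0(N,-K_N)$.
\begin{itemize}
\item[(a)] $N=(\Ps^1)^3$. Then $V$ consists of the polynomials of degree at most two in each of $x,y,z$.
\item[(b)] $N$ is the blow-up of $\Ps^3$ at four points $P_1,\dots,P_4$ of the plane $\Pi=\{w=0\}$, no three collinear. Then $V$ consists of the quartics singular at these points.
\end{itemize}
In both cases $V$ has no base points and its smooth members are K3 surfaces. A member with isolated singularities has Euler number $24-\sum\mu_p$, where $\mu_p$ is the Milnor number. Singularities of members of $V$ are always taken on $N$.

Let $I\subset V\times N$ be the scheme of pairs $(f,p)$ with $f(p)=0$ and $df(p)=0$. It has pure dimension $\dim V-1$. This is clear in case (a). In case (b), let $q_1,q_2\in\C[x,y,z]$ span the conics through the $P_i$. The quadrics $q_1,q_2,wx,wy,wz,w^2$ define a morphism $N\to\Ps^5$. It is an immersion away from the strict transform $\tilde\Pi$, and it has rank two along $\tilde\Pi$ except at the nodes of the three reducible conics. A singularity at $p$ therefore imposes four conditions off $\tilde\Pi$, at least one at these nodes, and at least three on the rest of $\tilde\Pi$, which proves the claim.

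We define $\Delta$ to be a polynomial on $V$ whose divisor is the direct image of the cycle $[I]$.

In case (a) we put $\dd=1$. In case (b) the restriction $f|_\Pi$ is a binary quadratic form in $q_1,q_2$, and we let $\dd(f)$ be its discriminant. A general $f$ with $\dd(f)=0$ has the form $q^2+wc$, where $q$ is a smooth conic and $c$ a cubic through the $P_i$. It is singular at the two remaining points of $\{w=q=c=0\}$. Thus $I$ has degree at least two over the irreducible hypersurface $\{\dd=0\}$, and
\[
\Delta_0:=\Delta/\dd^2
\]
is a polynomial.

By a \emph{family} we mean a polynomial map $s\mapsto f_s$ from $\C$ to $V$. Its \emph{total space} is $\{f_s(p)=0\}\subset N\times\C$. Formulas of the following kind are known for dual varieties, see \cite{Dim,Eri}.

\begin{lemma}\label{lemDisc}\
\begin{enumerate}
\item Let $f\in V$ have isolated singularities $p$ and put $m=\sum\mu_p$. Fix local trivializations of $-K_N$. Then there is $\kappa\neq0$ such that for all $g\in V$
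\[
\Delta(f+\varepsilon g)=\kappa\,\varepsilon^m\prod_p g(p)^{\mu_p}+O(\varepsilon^{m+1}).
\]
\item Let $\cX$ be the total space of a family. If all singular points $P$ of $\cX$ over $s_0$ are isolated, then
\[
\ord_{s_0}\Delta(f_s)=24-\chi(\{f_{s_0}=0\})+\sum_P\mu(\cX,P).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Near $p$, the scheme $\{d(f+g)=0\}$ is finite and flat of degree $\mu_p$ over a neighbourhood of $g=0$, and $I$ is cut out on it by $f+g$. Taking the norm we get
\begin{equation}\label{eqNorm}
\Delta(f+g)=\text{unit}\cdot\prod_q(f+g)(q),
\end{equation}
where $q$ runs, with multiplicities, over the critical points of $f+g$ near the points $p$. At a critical point of $f+\varepsilon g$ we have $df(q)=O(\varepsilon)$, so $f(q)=o(\varepsilon)$ by the {\L}ojasiewicz gradient inequality. This proves (1).

For (2), choose a small closed disc around $s_0$ over which the other fibers are smooth. Since $\dim I=\dim V-1$, the members with non-isolated singularities have codimension at least two in $V$. So for small general $g$ the family $f_s+g$ has smooth total space $\cX_g$, and its fibers have isolated singularities. By \eqref{eqNorm}, the order of $\Delta(f_s+g)$ at $s$ is the length of the critical scheme of $\cX_g\to\C$ over $s$. This is the total Milnor number of the fiber. Hence the part of $\cX_g$ over the disc has Euler number $24-\ord_{s_0}\Delta(f_s)$.

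On the other hand, the part of $\cX$ over the disc retracts to the central fiber. Passing to $\cX_g$ replaces a neighbourhood of each $P$ by a Milnor fiber, which lowers the Euler number by $\mu(\cX,P)$.
\end{proof}

Now let $(F_s)$ be a family with total space $\cX$, and assume:
\begin{itemize}
\item[$(*)$] the general member has isolated singularities, and the polynomial $\dd(F_s)$ is nonzero and has only simple zeros.
\end{itemize}
The polynomial $\Delta_0(F_s)$ may vanish identically. In the spirit of \cite{Can}, we use the first nonzero term of a perturbation. Let $m\geq0$ be the total Milnor number of the general member. For $h\in V$ let $c_h(s)$ be the coefficient of $\varepsilon^m$ in $\Delta_0(F_s+\varepsilon h)$. By Lemma~\ref{lemDisc}.1, we have $c_h\neq0$ if $h$ does not vanish at the singular points of the general member.

\begin{proposition}\label{prpOrder}
Assume $(*)$. Let $\Sigma_0\subset N$ be a set of $r$ points such that $\cX$ has multiplicity $\geq3$ along $\Sigma_0\times\{s_0\}$. Let $U\subset V$ be a linear subspace that contains $F_{s_0}$ and whose members have multiplicity $\geq3$ along $\Sigma_0$. Suppose that every singular point of $\cX$ on $\Bs(U)\times\{s_0\}$ is isolated, where $\Bs$ denotes the base locus. Then for every $h\in V$
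\[
\ord_{s_0}c_h\ \geq\ \nu:=24+16r-\chi(S)-2\tau .
\]
Here $S\subset N$ is a general member of $U$, and $\tau=1$ if $\dd|_U=0$, while $\tau=0$ otherwise.
\end{proposition}

\begin{proof}
Let $g\in U$ be general. The total space of $F_s+g$ has only isolated singular points over $s_0$. Indeed, off $\Bs(U)$ there are none by Bertini, and on the compact set $\Bs(U)$ the condition is open in $g$ and holds for $g=0$. Each point of $\Sigma_0$ has Milnor number at least $2^4$, and $\ord_{s_0}\dd(F_s+g)\leq\tau$. By Lemma~\ref{lemDisc}.2, $\Delta_0(F_s+g)$ has order at least $\nu$ at $s_0$. This is a closed condition, so it holds for all $g\in U$. Hence $\ord_{s_0}c_g\geq\nu$ for $g\in U$.

For almost all $s$, the singular points of $F_s$ are singular points of $\cX$. As $s\to s_0$ they have finitely many limits. These are non-isolated singular points of $\cX$, so they lie off $\Bs(U)$. Choose $g\in U$ vanishing at none of them. By Lemma~\ref{lemDisc}.1,
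\[
c_h(s)/c_g(s)=\prod_{p\in\sing(F_s)}(h/g)(p)^{\mu_p},
\]
which stays bounded as $s\to s_0$.
\end{proof}

\section{Quintic threefolds containing a special plane}\label{secPlane}

The goal of this section is the following result.

\begin{proposition}\label{prpPlane}
If four points of $\Sigma$ are coplanar, then $t\leq10$.
\end{proposition}

Choose coordinates $(x:y:z:w_0:w_1)$ such that $P_1,\dots,P_4$ lie on $\Pi=\{w_0=w_1=0\}$ and $w_0\neq0$ at the other points of $\Sigma$. Every quintic $G$ with multiplicity $\geq3$ at $P_1,\dots,P_4$ vanishes on $\Pi$, and defines a family of type (b) by
\[
G(x,y,z,w,sw)=w\,G_s(x,y,z,w).
\]
We identify $N\times\{s\}$ with the blow-up of the hyperplane $H_s=\{w_1=sw_0\}$. Let $\cX$ be the total space of $(F_s)$.

\begin{lemma}\label{lemFamily}\
\begin{enumerate}
\item A singular point of $\cX$ on the strict transform of a special line or plane in $H_s$ belongs to $\Sigma\setminus\Pi$, and so is isolated.
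\item The family $(F_s)$ satisfies $(*)$.
\item For all $h\in V$ we have $\deg c_h\leq148$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $F_s|_\Pi=g_0+sg_1$, where $g_i=(\partial F/\partial w_i)|_\Pi$. By Proposition~\ref{prpBasic}.2, $g_0$ and $g_1$ have no common zero on $\tilde\Pi$. So $\cX$ is smooth along $\tilde\Pi\times\C$. The rest of $N\times\C$ is an open subset of the blow-up of $\Ps^4$ at $P_1,\dots,P_4$, and there the claim is Proposition~\ref{prpBasic}.2.

(2) The binary quadratic forms $g_0,g_1$ are coprime, so $\dd(F_s)$ is nonzero with simple zeros. A surface in $\sing(X)$ would meet $\Pi$, and a surface in the part of $\Theta$ over $P_i$, $i\leq4$, would meet $\tilde\Pi$. Both are excluded by Proposition~\ref{prpBasic}.2. Thus $\dim\sing(\cX)\leq1$, and generic smoothness gives the claim.

(3) A general $G$ as above has ordinary triple points at $P_1,\dots,P_4$, its tangent cones being general cubics through a line. It has no other singularities, by Bertini off $\Pi$ and by the argument of (1) on $\Pi$. The blow-up of $\{G=0\}$ at the four points has Euler number $-200+4\cdot16+4\cdot8=-104$. On it $\tilde\Pi$ is a Cartier divisor, so it is fibered over $\Ps^1$ by the surfaces $G_s$. Lemma~\ref{lemDisc}.2, applied also at $s=\infty$, yields $\deg\Delta(G_s)\leq48+104$. As $\deg\dd(G_s)=2$, we get $\deg\Delta_0(G_s)\leq148$ for general $G$, hence for all $G$. Now take $G=F+\varepsilon w_0h(x,y,z,w_0)$.
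\end{proof}

By Proposition~\ref{prpBasic}.3, each $H_s$ contains at most two points of $\Sigma\setminus\Pi$. The next lemma is proved in Section~\ref{secFib}.

\begin{lemma}\label{lemFibers}
If $H_{s_0}$ contains one point (resp.\ two points) of $\Sigma\setminus\Pi$, then $\ord_{s_0}c_h\geq24$ (resp.\ $\geq42$) for all $h\in V$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prpPlane}]
It suffices to exclude $t=11$. Choose $h$ with $c_h\neq0$. The seven points of $\Sigma\setminus\Pi$ give $c_h$ at least $3\cdot42+24=150$ zeros, contrary to Lemma~\ref{lemFamily}.3.
\end{proof}

\section{Proof of Theorem~\ref{thmBound}}\label{secBound}

Suppose that $t=11$. By Proposition~\ref{prpPlane} no four points of $\Sigma$ are coplanar, so a hyperplane contains at most five of them.

Choose coordinates $(x:y:z:w_0:w_1)$ whose first two coordinate points are $P_1,P_2\in\Sigma$. The coefficient of $x^2y^2$ in $F$ is a linear form in the other variables. It is nonzero because $X$ is not singular along $\langle P_1,P_2\rangle$. Take as third coordinate point some $P_3\in\Sigma$ at which this form does not vanish, and let $w_0\neq0$ at the other eight points. We obtain a family of type (a):
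\[
F_s=F(x,y,z,1,s)=\sum_{0\leq i,j,k\leq2}a_{ijk}(s)\,x^iy^jz^k,\qquad \deg a_{ijk}\leq5-i-j-k,
\]
with $a_{222}=0$ and $a_{221}\neq0$. In particular every $F_s$ is smooth at $o=(\infty,\infty,\infty)$.

We check $(*)$. On the plane $\langle P_1,P_2,P_3\rangle$ the form $F$ restricts to $xyz(a_{221}xy+a_{212}xz+a_{122}yz)$, which is smooth where $xyz\neq0$. By Proposition~\ref{prpBasic}.2, $\sing(X)$ meets this plane only in the isolated points $P_1,P_2,P_3$. So $\dim\sing(X)\leq1$, and a general $F_s$ has finitely many singular points in $\C^3$. Any curve in $N\setminus\C^3$ meets one of the three coordinate lines through $o$. On each of these lines a general $F_s$ restricts to a nonzero polynomial of degree at most one, such as $a_{221}z+a_{220}(s)$. Hence it has no singular point on them, and $(*)$ holds.

Let $\Sigma_0\subset\C^3$ consist of those of the eight points that lie over $s_0$, and suppose $r=|\Sigma_0|\geq1$. Then $r\leq2$. Two points of $\Sigma_0$ differ in every coordinate, since otherwise they are coplanar with two of $P_1,P_2,P_3$. After an automorphism of $N$, the set $\Sigma_0$ is $\{(0,0,0)\}$ or $\{(0,0,0),(\infty,\infty,\infty)\}$. The space $U$ of all members triple along $\Sigma_0$ is spanned by the monomials with $i+j+k\geq3$, resp.\ $i+j+k=3$. Its base locus is the union of the coordinate lines through $\Sigma_0$.

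On such a line the partials of the equation of $\cX$ are binary quadrics with a double zero at the point of $\Sigma_0$. They are not all zero, so $\cX$ has no other singular point on the line. A general member $S$ of $U$ is generically smooth along these lines. So it has isolated singularities and $\chi(S)\leq24-8r$. Proposition~\ref{prpOrder} gives $\ord_{s_0}c_h\geq24r$. Altogether a nonzero $c_h$ has at least $8\cdot24=192$ zeros.

It remains to bound the degree. A general pencil in $V$ has a base curve of genus $25$, so its total space over $\Ps^1$ has Euler number $8-48=-40$. By Lemma~\ref{lemDisc}.2, $\Delta$ has degree $48+40=88$. Since $\Delta$ is invariant under $\mathrm{SL}_2^3$, each of its monomials $\prod a_{ijk}$ has $\sum i=\sum j=\sum k=88$. The members $h$ without the term $x^2y^2z^2$ have $o$ as their only base point, so we can choose one with $c_h\neq0$. Then $\deg c_h\leq5\cdot88-3\cdot88=176<192$, a contradiction. \qed

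\section{Reduction to a quartic del Pezzo surface}\label{secRed}

In this section and the next we assume the following.

\begin{assumption}{\bf [A1]}
$\sing(X)=\Sigma$ consists of ten ordinary triple points $P_0,\dots,P_9$, no four of which are coplanar.
\end{assumption}

\begin{proposition}\label{prpRed}
Assume {\rm [A1]}. After relabelling and a change of coordinates, $P_0,\dots,P_4$ are the coordinate points, $X$ contains the surface
\[
T=\{x_0^2=x_1x_4=x_2x_3\},
\]
and $P_5,\dots,P_9$ are points of $T$ with no zero coordinate.
\end{proposition}

The proof needs two lemmata. Let $P_0=(1:0:0:0:0)$ and write
\[
F=x_0^2f_3+x_0f_4+f_5,\qquad b=f_4^2-4f_3f_5 .
\]
Adding a linear form to $x_0$ changes neither $b$ nor the ideal $(f_3,f_4,f_5)$. Let $p_1,\dots,p_9\in\Ps^3$ be the projections of the other triple points. They lie on the smooth cubic $\{f_3=0\}$. By [A1] and Proposition~\ref{prpBasic} they are distinct, no three are collinear and no five are coplanar. Fix a quadric $Q$ through them. It is necessarily irreducible.

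Let $W$ be the blow-up of $\Ps^3$ at the $p_j$, with exceptional planes $E_j$, and put $M=2H-\sum E_j$. Then $K_W=-2M$ and $M^3=-1$.

\begin{lemma}\label{lemBranch}
The strict transform $B$ of $\{b=0\}$ lies in $|4M|$. Its singularities are $A_k$ points and disjoint smooth curves along which $B$ has normal crossings. Each such double curve $Z$ is the strict transform of a curve in $\{f_3=f_4=f_5=0\}$ and satisfies
\[
M\cdot Z=g(Z)-1,\qquad \deg N_{Z/W}=4g(Z)-4 .
\]
Moreover, $Q$ does not divide $b$.
\end{lemma}

\begin{proof}
We claim that, locally on $W$, the surface $B$ is given by $\beta^2-4\alpha\gamma$, where $\alpha\xi^2+\beta\xi\eta+\gamma\eta^2$ defines a smooth hypersurface in the product with $\Ps^1$. Away from the $E_j$ take $(\alpha,\beta,\gamma)=(f_3,f_4,f_5)$. The hypersurface is then an open part of the blow-up of $X$ at $P_0$.

Near $E_j$ we may assume $x_0(P_j)=0$. Then $f_3,f_4,f_5$ vanish at $p_j$ to orders at least $1,2,3$. If $l,q,c$ are their terms of these degrees, then $x_0^2l+x_0q+c$ is the smooth tangent cubic at $P_j$. In particular $l,q,c$ are coprime and $q^2\neq4lc$, so $B\in|4M|$. Take $(\alpha,\beta,\gamma)=(f_3/e,f_4/e^2,f_5/e^3)$, where $e$ is a local equation of $E_j$. Over $E_j$ the hypersurface restricts to an open part of the blow-up of the tangent cubic at a point. This is smooth, and the claim follows.

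Where $(\alpha,\beta,\gamma)\neq0$, the surface $B$ is the branch locus of a smooth double cover, so it is smooth. Where $\alpha=\beta=\gamma=0$, smoothness says that the linear system of binary quadrics $\xi^2d\alpha+\xi\eta\,d\beta+\eta^2d\gamma$ has no base point. The discriminant is nondegenerate on a base point free pencil, so the Hessian of $B$ has rank at least two. Hence $B$ is locally $uv=w^{k+1}$ or $uv=0$. No double curve lies in $E_j$, since $l,q,c$ are coprime.

Along a double curve the Hessian is an isomorphism $N_{Z/W}\cong N_{Z/W}^\vee(B)$, so $\deg N_{Z/W}=4M\cdot Z$. Adjunction gives $\deg N_{Z/W}=2M\cdot Z+2g(Z)-2$, and both formulas follow.

If $b=Qb'$, then $\{Q=b'=0\}$ consists of double curves, so it is generically reduced of degree $12$. But it lies in the sextic curve $\{Q=f_3=0\}$, which is impossible.
\end{proof}

\begin{lemma}\label{lemCubics}
The scheme $\{Q=f_3=0\}$ is the union of two twisted cubics, on which $f_4$ and $f_5$ vanish. Exactly five of the $p_j$ lie on both.
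\end{lemma}

\begin{proof}
Let $n$ be the number of rational double curves. They have $M\cdot Z=-1$, so they lie on $Q$. We first show that $n\geq2$.

Let $\hat B$ be the minimal resolution of the normalization of $B$; it may be disconnected. The preimage $\Gamma$ of the rational double curves consists of $2n$ disjoint rational curves. The preimage $\Gamma'$ of the other double curves consists of disjoint smooth curves of positive genus. On $\hat B$ we have
\[
K_{\hat B}+\Gamma+\Gamma'=2M,\qquad M^2=-4,\qquad M\cdot\Gamma=-2n,\qquad \Gamma^2=-4n .
\]
Put $L=K_{\hat B}+\Gamma'=2M-\Gamma$. Then $L^2=4n-16$ and $L\cdot\Gamma=0$. The class $L$ is effective, because $Q$ vanishes on $\Gamma$ but on no component of $\hat B$.

An irreducible curve $C$ with $L\cdot C<0$ has $C^2<0$, and by adjunction it is not a component of $\Gamma'$. So it is a $(-1)$-curve disjoint from $\Gamma'$. Contracting such curves successively, we obtain
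\[
L=L_0+\cE_1+\dots+\cE_k,
\]
where $L_0$ is the pull-back of a nef class and the $\cE_i$ are the total transforms of the contracted curves. Since $L^2=L_0^2-k$, we have $k\geq16-4n$.

Now $\Gamma\cdot\cE_i=2M\cdot\cE_i+1$ is odd. The only irreducible curve that meets $\cE_i$ negatively is the strict transform of the $i$-th contracted curve, and its intersection number is $-1$. Hence $\Gamma\cdot\cE_i=-1$ for at most $2n$ indices, and $\Gamma\cdot\cE_i\geq1$ for the others. Therefore
\[
0=L\cdot\Gamma\geq k-4n\geq16-8n ,
\]
so $n\geq2$.

The multiplicities at the $p_j$ of a rational double curve of degree $d$ add up to $2d+1$. No three $p_j$ are collinear and no five are coplanar, so the curve is not a line, a conic or a plane cubic. Since $\{Q=f_3=0\}$ has degree six, it is the reduced union of two twisted cubics that are double curves. Each passes through seven of the $p_j$, and together they pass through all nine.
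\end{proof}

\begin{proof}[Proof of Proposition~\ref{prpRed}]
By Lemma~\ref{lemCubics}, $f_4$ and $f_5$ lie in the ideal $(Q,f_3)$. After adding a linear form to $x_0$ we have
\[
F=gf_3+hQ,\qquad g=x_0^2-m(x_1,\dots,x_4).
\]
As $b\equiv4mf_3^2$ modulo $Q$, the quadric $m$ is not a multiple of $Q$.

Let $p_1,\dots,p_4$ be the points on only one of the twisted cubics. For $1\leq i\leq4$ the differentials $df_3$ and $dQ$ are independent at $P_i$. The vanishing of the linear and quadratic terms of $F$ at $P_i$ gives $g=h=0$ and $dg=\lambda_i\,dQ$ there, with $\lambda_i\in\C$. In particular $x_0(P_i)=0$. The points $P_1,\dots,P_4$ are not coplanar, so we may take them as the remaining coordinate points.

Then $Q=\sum_{i<j}Q_{ij}x_ix_j$ and $m=\sum_{i<j}m_{ij}x_ix_j$, with $m_{ij}=-\lambda_iQ_{ij}=-\lambda_jQ_{ij}$. Consider the graph on $\{1,2,3,4\}$ whose edges are the pairs with $Q_{ij}\neq0$. It has no isolated vertex, since $Q$ is smooth at the $p_i$. It is disconnected, since $m$ is not a multiple of $Q$. So it consists of two disjoint edges. After relabelling and rescaling, $Q=x_1x_4-x_2x_3$ and $g\equiv x_0^2-x_1x_4$ modulo $Q$. Thus $T\subset X$.

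For $j\geq5$, the restriction of $f_3$ to $\{Q=0\}$ has multiplicity exactly two at $P_j$. Hence $g(P_j)=0$ and $P_j\in T$. A point of $T$ with a zero coordinate lies on a line through two of $P_1,\dots,P_4$, so by Proposition~\ref{prpBasic}.1 it is not one of the $P_j$ with $j\geq5$.
\end{proof}

\section{Proof of Theorem~\ref{thmUnique}}\label{secUnique}

The assertions about $X_0$ are proved in Section~\ref{secExa}. A quintic without planes has no four coplanar triple points, by Proposition~\ref{prpBasic}.2. So it suffices to show that [A1] determines $X$ up to a change of coordinates.

Use the coordinates of Proposition~\ref{prpRed}. Since the coordinate points are triple, the Laurent polynomial $G=F/(x_0\cdots x_4)$ has all exponents in $\{-1,0,1\}$. Substitute
\[
(x_0,\dots,x_4)=(1,\ e^\alpha u,\ e^\beta v,\ e^\beta/v,\ e^\alpha/u).
\]
Then $\alpha,\beta,u,v$ are local coordinates along the torus $\{\alpha=\beta=0\}\subset T$. The points $P_5,\dots,P_9$ have distinct $u$-coordinates, because two with the same $u$ would be coplanar with $P_2,P_3$. The same holds for $v$.

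Write $G=\sum G_{ij}(\alpha,\beta)u^iv^j$. An exponential $e^{k\alpha+l\beta}$ can occur in $G_{ij}$ only if $|i|+|k|$ and $|j|+|l|$ lie in $\{0,2\}$ and $|k+l|\leq1$. Also $G_{ij}(0,0)=0$, as $T\subset X$. So $G_{ij}$ lies in the span of the functions below, and vanishes for the indices not listed.
\[
\begin{array}{c|l}
(|i|,|j|)& \\ \hline
(1,2)&\sinh\alpha\\
(2,1)&\sinh\beta\\
(1,1)&\sinh(\alpha-\beta)\\
(1,0)&\sinh\alpha,\quad\sinh(\alpha-2\beta),\quad\cosh(\alpha-2\beta)-\cosh\alpha\\
(0,1)&\sinh\beta,\quad\sinh(\beta-2\alpha),\quad\cosh(\beta-2\alpha)-\cosh\beta\\
(0,0)&\sinh(2\alpha-2\beta),\quad\cosh(2\alpha-2\beta)-1
\end{array}
\]
On $T$, the derivative $\partial_\beta^2G$ is a combination of $u,1,u^{-1}$, whose coefficients are four times those of the $\cosh$ terms in $G_{1,0},G_{0,0},G_{-1,0}$. It vanishes at five values of $u$, hence identically. The same argument applies to $\partial_\alpha^2G$. So no $\cosh$ term occurs, and $G$ is determined by
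\[
A=\partial_\alpha G|_T\qquad\text{and}\qquad A'=-\partial_\beta G|_T .
\]
These Laurent polynomials in $u,v$ have the following properties.
\begin{itemize}
\item[(i)] $A$ has exponents $|i|\leq1$, $|j|\leq2$ and no terms $v^{\pm2}$. Likewise $A'$ has exponents $|i|\leq2$, $|j|\leq1$ and no terms $u^{\pm2}$.
\item[(ii)] The coefficients of $1$ and of the four monomials $u^{\pm1}v^{\pm1}$ are the same in $A$ and $A'$.
\item[(iii)] Both are singular at $P_5,\dots,P_9$. They have no other common zero in the torus, as it would be singular on $X$. In particular neither is zero.
\end{itemize}

The polynomial $uv^2A$ is quadratic in $u$, and its discriminant has degree at most eight in $v$. By (iii) the discriminant has five double roots, so it vanishes. Arguing in the same way for $A'$, we get
\[
uv^2A=\phi(v)\,\Phi^2,\qquad u^2vA'=\psi(u)\,\Psi^2,
\]
where $\phi,\psi$ are squarefree and $\Phi,\Psi\in\C[u,v]$ have bidegrees at most $(1,2)$ and $(2,1)$. By (iii), $\Phi$ and $\Psi$ have exactly five common zeros in the torus, which is the B\'ezout number of these bidegrees. So the bidegrees are attained, we may take $\phi=\psi=1$, and $\Phi,\Psi$ have no further common zero on $\Ps^1\times\Ps^1$.

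Call the four points of $\{0,\infty\}^2$ corners. By (i), the coefficients of $\Phi=\sum\Phi_{ij}u^iv^j$ satisfy $\Phi_{00}\Phi_{10}=\Phi_{02}\Phi_{12}=0$. Thus $\Phi$ vanishes at a corner on each of the lines $v=0$ and $v=\infty$. Similarly $\Psi$ vanishes at a corner on each of $u=0$ and $u=\infty$. They share no corner, so $\Phi$ vanishes at exactly two opposite corners and $\Psi$ at the other two. After exchanging $x_1$ and $x_4$ if necessary,
\[
\Phi=a_1uv^2+a_2uv+a_3v+a_4,\qquad\Psi=b_1u^2+b_2u+b_3uv+b_4v,
\]
with $a_1a_4b_1b_4\neq0$. Comparing the coefficients of $uv$, $1/(uv)$, $u/v$ and $v/u$ in (ii) gives $a_2=a_3=b_2=b_3=0$.

Rescale $u$ and $v$ so that $P_5=(1,1)$. Then $\Phi=a_1(uv^2-1)$ and $\Psi=b_1(u^2-v)$, and the constant terms in (ii) give $a_1^2=b_1^2$. Hence the pair $(A,A')$, and with it $F$, is determined up to a scalar. \qed

\section{The example}\label{secExa}

\begin{proposition}\label{prpExa}
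The singular points of $X_0$ are the five coordinate points and the five points $(1:\zeta:\zeta^2:\zeta^3:\zeta^4)$ with $\zeta^5=1$. They are ordinary triple points, and no five of them lie in a hyperplane.
\end{proposition}

\begin{proof}
On the torus put $t_i=x_{i+1}x_{i+4}/(x_{i+2}x_{i+3})$. Then
\begin{equation}\label{eqTorus}
F_0/(x_0\cdots x_4)=\sum(t_i-t_i^{-1}),\qquad\prod t_i=1 .
\end{equation}
All $t_i$ equal $1$ exactly when the ratios $x_{i+1}/x_i$ coincide. So $x\mapsto(t_i)$ is an isogeny onto $\{\prod t_i=1\}$, whose kernel consists of the last five points of the statement.

At a singular point of \eqref{eqTorus} the numbers $t_i+t_i^{-1}$ coincide, so $t_i=t_0^{\pm1}$. The sum is then an odd multiple of $t_0-t_0^{-1}$. Hence $t_0=\pm1$, and the product condition gives $t_i=1$ for all $i$. With $t_i=e^{\eta_i}$, the tangent cone there is the Clebsch cubic $\sum\eta_i=\sum\eta_i^3=0$, which is smooth.

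The substitutions $x_i\mapsto x_{ai+b}$, $a\neq0$, preserve $F_0$ up to sign and act $2$-transitively on the indices. This leaves four cases, according to the set of vanishing coordinates.

If only $x_0$ vanishes, then $F_0$ restricts to a combination of four monomials whose exponent matrix is the identity modulo $2$. So the $x_i\partial_iF_0$ do not all vanish. If only $x_0,x_1$ vanish, then $F_0=x_2^2x_3x_4^2\neq0$. If only $x_0,x_2,x_3$ vanish, then $\partial_0F_0=x_1^2x_4^2\neq0$.

Finally, the tangent cone at $(1:0:0:0:0)$ is given by
\[
x_1x_2^2-x_2x_4^2+x_4x_3^2-x_3x_1^2 .
\]
Its exponent matrix has determinant $\pm15$, so a singular point has a zero coordinate. The partials then force the other coordinates to vanish one after another. So this cubic is smooth.

The last assertion is Chebotarev's theorem that all minors of the matrix $(\zeta^{ij})_{i,j\in\Z/5}$ are nonzero when $\zeta$ has order five.
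\end{proof}

By \cite[Proposition~3.1, parts (4) and (8)]{KR}, on a quintic with only ordinary triple points every plane contains four of them, and every reducible hyperplane section contains a plane. So $X_0$ has neither, which completes the proof of Theorem~\ref{thmUnique}. On the surface $T$ we have $t_0=t_1t_4=t_2t_3=1$. Thus \eqref{eqTorus} shows directly that $X_0$ contains this intersection of two quadrics.

\section{Fibers through triple points}\label{secFib}

We return to the notation of Section~\ref{secPlane} and prove Lemma~\ref{lemFibers}. Note that $F_{s_0}\neq0$ by Proposition~\ref{prpBasic}.3. In each case we choose a space $U$ such that all singular points of $\cX$ on $\Bs(U)\times\{s_0\}$ lie on strict transforms of special lines and planes. By Lemma~\ref{lemFamily}.1, Proposition~\ref{prpOrder} then applies.

\subsection{One point}
Let the point be $P_5=(0:0:0:1)$, and let $U$ consist of all members triple at $P_5$. They have the form $q(q_1,q_2)+w\,c(x,y,z)$, where $q$ is a quadratic form and $c$ is a cubic through $P_1,\dots,P_4$. The base locus consists of the four lines $\langle P_i,P_5\rangle$, along which a general member $S$ is generically smooth. So $S$ has isolated singularities and $\chi(S)\leq24-8$. As $\tau=0$, we get $\nu\geq24$.

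\subsection{Two points}
Let the points be $P_5,P_6$. Put $R=\langle P_5,P_6\rangle\cap\Pi$, and let $K$ be the conic through $P_1,\dots,P_4,R$. The three cases below correspond to the three reducible quartics of \cite[Proposition~4.4]{KR}.

Suppose first that $K$ is smooth at $R$, and let $U$ consist of all members triple at $P_5$ and $P_6$. Choose coordinates $(u:v:y:z)$ on $H_{s_0}$ in which $P_5,P_6$ are the first two coordinate points and $\Pi=\{u=v\}$. On $\Pi$ write $x=u=v$. Then $K$ has an equation $xl+k$, with $l,k\in\C[y,z]$ and $l\neq0$.

Every $f\in U$ has degree at most one in each of $u$ and $v$. Its restriction to $\Pi$ is singular at $R$ and is a product of two conics of the pencil, so it is a multiple of $(xl+k)^2$. Therefore $\tau=1$, and $U$ consists of the quartics
\begin{equation}\label{eqFiber}
\lambda(ul+k)(vl+k)+(u-v)\,c(y,z),
\end{equation}
where $c$ is a binary cubic vanishing at $P_1,\dots,P_4$.

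\emph{Case 1: $K$ is irreducible.} The points $P_1,\dots,P_4$ have distinct ratios $(y:z)$, so $c=0$ and $U$ is spanned by $F_{s_0}$. This quartic is a union of two quadric cones with vertices $P_5$ and $P_6$. They meet along $K\cup\langle P_5,P_6\rangle$, and transversally at $P_1,\dots,P_4$. A singular point of $\cX$ on $S$ is singular on $S$, so it lies on $\tilde\Pi$ or on $\langle P_5,P_6\rangle$. The quartic has Euler number $3+3-3$, and on $N$ each of $P_1,\dots,P_4$ is replaced by a pair of lines. Thus $\chi(S)=11$ and $\nu=43$.

\emph{Case 2: $K$ is reducible and smooth at $R$.} After adding the same linear form in $y,z$ to $u$ and $v$, we may assume that $K=\{xy=0\}$, with $P_1,P_2$ on $y=0$ and $P_3,P_4$ on $x=0$. Then \eqref{eqFiber} becomes
\[
y\,\bigl(\lambda uvy+\lambda'(u-v)\,c_2(y,z)\bigr),
\]
where the quadric $c_2$ has two distinct zeros, given by $P_3$ and $P_4$. The base locus on $N$ is the strict transform of the special plane $y=0$ and of five special lines joining points among $P_3,\dots,P_6$.

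The part $y=1$ of a general member is fibered over the $z$-line. Two fibers are pairs of crossing lines and the others are copies of $\C^*$. So the quartic has Euler number $2+3$. Its tangent conics are line pairs at $P_1,P_2$ and are smooth at $P_3,P_4$. Thus $\chi(S)=5+2+2+1+1=11$ and $\nu=43$.

\emph{Case 3: $K$ is singular at $R$.} After relabelling, $\Pi'=\langle P_1,P_2,P_5,P_6\rangle$ and $\Pi''=\langle P_3,P_4,P_5,P_6\rangle$ are special planes. So $F_{s_0}$ defines the union of $\Pi'$, $\Pi''$ and a quadric through $P_1,\dots,P_6$. Let $U$ be the space of all quartics of this form.

The six points lie in pairs on three non-coplanar lines through $R$, so they are cut out as a scheme by quadrics. Hence $\Bs(U)$ is the strict transform of $\Pi'\cup\Pi''$. A general quadric through the six points is smooth and meets $\Pi$, $\Pi'$ and $\Pi''$ in smooth conics. Therefore $\tau=0$, and the quartic has Euler number $4+4-2=6$. Its four tangent conics are line pairs, so $\chi(S)=14$ and $\nu=42$.

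This proves Lemma~\ref{lemFibers}. \qed

\end{document}
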